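\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Destruction of unconditionality]{An elementary proof of the destruction test for full and symmetric tensor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carando and Galicer characterized, by a test on $c_0$, $\ell_2$ and $\ell_1$, the tensor norms for which no Banach space with unconditional basis has a tensor power with unconditional basis. They deduced that all nontrivial injective and projective tensor norms are of this kind. We give a short, self-contained proof of both theorems, which treats full and symmetric tensor products at the same time. It consists of an average over signs and a counting argument, and it needs neither Tzafriri's theorem nor summing operators.
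\end{abstract}

\maketitle

\section*{Introduction}

Tensor products rarely inherit an unconditional basis from their factors. Kwapie\'n and Pe{\l}czy\'nski \cite{KP} found that on $\ell_2\otimes\ell_2$ this happens only for the Hilbert-Schmidt norm, up to equivalence. Building on the work of Gordon and Lewis \cite{GL}, Pisier \cite{Pis} and Sch\"utt \cite{Sch} reduced the general question to the monomial basis. Defant, D\'iaz, Garc\'ia and Maestre \cite{DDGM} extended this reduction to higher orders and to symmetric tensors. P\'erez-Garc\'ia and Villanueva \cite{PV04,PV05} then showed that an unconditional basis in the $n$-fold tensor product of $c_0$, $\ell_2$ or $\ell_1$ forces the norm to be equivalent there to $\varepsilon$, $\sigma_2$ or $\pi$, respectively.

Carando and Galicer \cite{CG} proved that these three spaces decide the matter. If a tensor norm fails all three equivalences, then it destroys the unconditionality of every space. Their proof combines the theorems just mentioned with Tzafriri's theorem \cite{Tza} on uniformly complemented copies of $\ell_p^m$, which was obtained through Ramsey's theorem. For symmetric tensors they also use Floret's extension theorem \cite{Flo01}, and for injective and projective norms they use results on extendible multilinear forms.

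The proof given here assumes none of those results. Beyond the basic formalism of tensor norms, it takes from the literature only the inequalities of Khintchine and Hoeffding for sums of random signs. Three observations make it short.

First, only half of the test has to be proved. We show that if the tensor product has an unconditional basis, then the norm is either bounded above by $\varepsilon$ on $c_0$ or bounded below by $\sigma_2$ on $\ell_2$, up to a constant. This alternative and its dual together are the test. For injective norms the alternative alone suffices, so $\ell_1$ never has to be examined.

Second, the alternative does not require complemented Euclidean subspaces. One bounded operator from $\ell_2^m$, built from Rademacher vectors, is enough, and it is found by discarding a few coordinates. No separate theorem about tensor products of Hilbert spaces is needed.

Third, by polarization, the signs in the $n$ factors can be changed independently even in a symmetric tensor product. Hence the same formulas prove the full and the symmetric statements.

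Several ingredients have earlier sources. Lemma~\ref{monomials} is the theorem of \cite{Pis,Sch,DDGM}, and proving it by Khintchine's inequality is an approach that goes back to Szarek \cite{Sza}. The use of Rademacher vectors when there are no disjoint copies of $\ell_\infty^m$ is Tzafriri's idea. The closest relative of Lemma~\ref{dichotomy} that we know is \cite[Lemma 3.2]{KT}, where Komorowski and Tomczak-Jaegermann combine Rademacher vectors with Lozanovskii's weights \cite{Loz}. They rely on the theorem that lattices of finite cotype are $q$-concave and on a renorming. We use instead a grouping argument in the manner of James \cite{Jam} and an exhaustion in the manner of Nikishin \cite{Nik}.

The last section, which the main proofs do not use, gives the versions for the Gordon-Lewis property. Background on tensor norms may be found in \cite{DF,Flo97}.

\section{Preliminaries}

The scalars are real or complex, and the order $n\ge2$ is fixed. Spaces with a basis are infinite dimensional. We write $\langle a,b\rangle=\sum_j a_jb_j$.

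A \emph{full tensor norm} gives each product $E_1\otimes\dots\otimes E_n$ of Banach spaces a norm between $\varepsilon$ and $\pi$, in such a way that $\|T_1\otimes\dots\otimes T_n\|\le\prod_j\|T_j\|$ for all operators $T_j$. An \emph{s-tensor norm} gives each $\otimes^{n,s}E$ a norm between $\varepsilon_s$ and $\pi_s$, in such a way that $\|\otimes^nT\|\le\|T\|^n$. As in \cite{CG}, these norms are finitely generated: the norm of a tensor is the infimum of its norms over finite dimensional subspaces. A norm is \emph{injective} if tensoring preserves isometric embeddings, and \emph{projective} if it preserves quotient maps. It is \emph{nontrivial} if it is equivalent to neither $\varepsilon$ nor $\pi$ (neither $\varepsilon_s$ nor $\pi_s$ in the symmetric case).

From now on $\gamma$ is a norm of either kind. Let $S$ be the identity of $\otimes^nE$ in the full case and the symmetrization projection in the symmetric case, and put $\T E=S(\otimes^nE)$. The completion of $(\T E,\gamma)$ is denoted by $\widetilde\T_\gamma E$. For finite dimensional $M$, the dual norm $\gamma'$ is given by $(\T M',\gamma')=(\T M,\gamma)'$. It is a norm of the same kind as $\gamma$, and $\gamma''=\gamma$. We only use $\gamma'$ on finite dimensional spaces.

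Put $\kappa=n^n/n!$. For $v\in\otimes^nE$, $z\in\T E$ and contractions $T_1,\dots,T_n$ on $E$, we have
\begin{equation}\label{polar}
\gamma(Sv)\le\kappa\,\pi(v),\quad \varepsilon(z)\le\kappa\,\gamma(z),\quad
\gamma\big(S(T_1\otimes\dots\otimes T_n)z\big)\le\kappa\,\gamma(z).
\end{equation}
In the full case this is clear. In the symmetric case we use the polarization formula
$$S(x_1\otimes\dots\otimes x_n)=\frac1{n!}\,\Ex\Big[\delta_1\cdots\delta_n\,{\otimes^n}\Big(\sum_j\delta_jx_j\Big)\Big],$$
where the $\delta_j$ are independent random signs. Applied to vectors and to functionals, it gives the first two inequalities. Applied to $x_j=T_jx$, it shows that $S(T_1\otimes\dots\otimes T_n)$ agrees with $\frac1{n!}\Ex\big[\delta_1\cdots\delta_n\,{\otimes^n}(\sum_j\delta_jT_j)\big]$ on the tensors $\otimes^nx$. These span $\T E$, so the third inequality follows. In particular $\varepsilon_s\sim\varepsilon$ and $\pi_s\sim\pi$ on symmetric tensors, and we need not distinguish them in statements about equivalence.

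After an equivalent renorming, every unconditional basis $(e_i)$ of $E$ is 1-unconditional, meaning that the norm is monotone in the moduli of the coordinates. Then $E_N=[e_1,\dots,e_N]$ is 1-complemented in $E$. The biorthogonal functionals $(e_i')$ are a 1-unconditional basis of their closed span $F$, and $F_N=E_N'$ isometrically.

For $\ii=(i_1,\dots,i_n)$ put $e_\ii=e_{i_1}\otimes\dots\otimes e_{i_n}$. For $z=\sum_\ii z_\ii e_\ii$, let $|z|_p$ be the $\ell_p$ norm of the array $(z_\ii)$. Thus $|\cdot|_\infty$ is $\varepsilon$ on $\otimes^nc_0$, $|\cdot|_2$ is the Hilbert-Schmidt norm $\sigma_2$ on $\otimes^n\ell_2$, and $|\cdot|_1$ is $\pi$ on $\otimes^n\ell_1$.

Finally, let $r_i$ be independent random signs. Hoeffding's inequality \cite{Hoe} says that, for a real vector $a$ with $\|a\|_2=1$ and $\lambda>0$,
\begin{equation}\label{hoeffding}
\mathbb P\Big(\Big|\sum_i a_ir_i\Big|>\lambda\Big)\le2e^{-\lambda^2/2}.
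\end{equation}
Khintchine's inequality \cite[Chapter 1]{DJT} says that $\|a\|_2\le\sqrt3\,\Ex|\sum_i a_ir_i|$ for real or complex $a$. Take $n$ independent sequences of signs $r^1,\dots,r^n$ and put $r_\ii=r^1_{i_1}\cdots r^n_{i_n}$. Applying Khintchine's inequality to one sequence at a time, together with $\Ex(\sum_i|f_i|^2)^{1/2}\ge(\sum_i(\Ex|f_i|)^2)^{1/2}$, we get
\begin{equation}\label{khintchine}
\Big(\sum_\ii|c_\ii|^2\Big)^{1/2}\le3^{n/2}\,\Ex\Big|\sum_\ii c_\ii r_\ii\Big|
\end{equation}
for every finite array $(c_\ii)$.

\section{The destruction test}

The following notion was introduced by Carando and Galicer. The theorem after it contains both versions of their test \cite[Theorems 2.4 and 2.13]{CG}.

\begin{definition}
The norm $\gamma$ \textbf{destroys unconditionality} if there is no Banach space $E$ such that both $E$ and $\widetilde\T_\gamma E$ have an unconditional basis.
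\end{definition}

\begin{theorem}\label{test}\textbf{Destruction Test:}
A full tensor norm or s-tensor norm $\gamma$ destroys unconditionality if and only if all three of the following equivalences fail:
$$\gamma\sim\varepsilon\ \text{ on }\T c_0,\qquad \gamma\sim\sigma_2\ \text{ on }\T\ell_2,\qquad \gamma\sim\pi\ \text{ on }\T\ell_1.$$
\end{theorem}

We need two lemmas. The first is the only place where the basis of the tensor product is used.

\begin{lemma}\label{monomials}
Let $E$ have a 1-unconditional basis, and suppose that $X=\widetilde\T_\gamma E$ has an unconditional basis. Then there is a constant $C$ such that
\begin{equation}\label{key}
\sum_\ii|z_\ii w_\ii|\le C\,\gamma(z)\,\gamma'(w)\qquad(N\in\mathbb N,\ z\in\T E_N,\ w\in\T E_N').
\end{equation}
\end{lemma}

\begin{proof}
Let $(u_k)$ be an unconditional basis of $X$, with biorthogonal functionals $(u_k')$. There is a constant $\chi$ such that
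$$\sum_k|u_k'(v)|\,|\varphi(u_k)|\le\chi\|v\|\,\|\varphi\|\qquad(v\in X,\ \varphi\in X').$$
Since $\T E_N$ is 1-complemented in $X$, we may regard $(\T E_N',\gamma')$ as a subspace of $X'$. Let $r$ and $t$ be independent systems of signs as in \eqref{khintchine}, and put
$$z^r=\sum_\ii r_\ii z_\ii\,Se_\ii,\qquad w^t=\sum_\ii t_\ii w_\ii\,Se_\ii'.$$
By \eqref{polar}, applied to diagonal operators, $\gamma(z^r)\le\kappa\gamma(z)$ and $\gamma'(w^t)\le\kappa\gamma'(w)$. The numbers $a_{k\ii}=u_k'(Se_\ii)$ and $b_{k\ii}=\langle u_k,Se_\ii'\rangle$ satisfy
$$\sum_ka_{k\ii}b_{k\ii}=\langle Se_\ii,Se_\ii'\rangle\ge1/n!.$$
So the Cauchy-Schwarz inequality and \eqref{khintchine} give
\begin{align*}
\frac1{n!}\sum_\ii|z_\ii w_\ii|
&\le\sum_k\Big(\sum_\ii|z_\ii a_{k\ii}|^2\Big)^{1/2}\Big(\sum_\ii|w_\ii b_{k\ii}|^2\Big)^{1/2}\\
&\le3^n\,\Ex\sum_k|u_k'(z^r)|\,|\langle u_k,w^t\rangle|
\le3^n\chi\kappa^2\,\gamma(z)\gamma'(w).\qedhere
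\end{align*}
\end{proof}

Observe that \eqref{key} is self-dual: if it holds for $(E,\gamma)$, then it holds for $(F,\gamma')$.

The second lemma does not involve tensors. Its proof closes this section.

\begin{lemma}\label{dichotomy}
If $E$ has a 1-unconditional basis, then at least one of the following holds.
\begin{enumerate}
\item[(a)] For every $m$ there are vectors $y_1,\dots,y_m$ with disjoint finite supports such that $\|y_j\|>1/2$ for all $j$ and $\|y_1+\dots+y_m\|\le1$.
\item[(b)] There is a constant $K$ with the following property. For every $m$, with $N=2^{m+1}$, there are positive vectors $x\in B_{E_N}$ and $x'\in B_{E_N'}$ with $x_ix_i'=1/N$ for all $i\le N$, and a set $\Omega\subset\{1,\dots,N\}$ of $2^m$ indices, identified with $\{-1,1\}^m$, such that
$$R:\ell_2^m\to E_N,\qquad Ra=\sum_{\omega\in\Omega}\langle a,\omega\rangle\,x_\omega e_\omega,$$
has norm at most $K$.
\end{enumerate}
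\end{lemma}

Together the two lemmas give the alternative announced in the introduction.

\begin{proposition}\label{alternative}
Suppose that $(E,\gamma)$ satisfies \eqref{key}. Then there is a constant $C_1$ such that one of the following holds.
\begin{enumerate}
\item[(A)] $\gamma(z;\ell_\infty^m)\le C_1|z|_\infty$ for all $m$ and all $z\in\T\ell_\infty^m$.
\item[(B)] $|z|_2\le C_1\gamma(z;\ell_2^m)$ for all $m$ and all $z\in\T\ell_2^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) holds. Take $N$ with $y_1,\dots,y_m\in E_N$ and put $y=\sum_j y_j$. Choose functionals $y_j'$, supported in the support of $y_j$, with $y_j'(y_j)=1$ and $\|y_j'\|\le2$. They define an operator $Q:E_N\to\ell_\infty^m$ with $\|Q\|\le2$ and $Qy_j=e_j$. Given $z\in\T\ell_\infty^m$, let
$$v=\sum_\jj z_\jj\,y_{j_1}\otimes\dots\otimes y_{j_n}\in\T E_N,$$
so that $(\otimes^nQ)v=z$. By disjointness, $|v_\ii|\le|z|_\infty|(\otimes^ny)_\ii|$ for all $\ii$. Since $\gamma(\otimes^ny)\le1$, inequality \eqref{key} gives $|\langle v,w\rangle|\le C|z|_\infty\gamma'(w)$ for all $w\in\T E_N'$. Hence
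$$\gamma(z;\ell_\infty^m)\le2^n\gamma(v)\le2^nC|z|_\infty,$$
which is (A).

Suppose that (b) holds, and let $z\in\T\ell_2^m$. The coefficient of $(\otimes^nR)z$ at $(\omega^1,\dots,\omega^n)\in\Omega^n$ is
$$x_{\omega^1}\cdots x_{\omega^n}\sum_\jj z_\jj\,\omega^1_{j_1}\cdots\omega^n_{j_n},$$
and its other coefficients vanish. Apply \eqref{key} to this tensor and to $w=\otimes^nx'$. As $x_ix_i'=1/N$ and $|\Omega|=N/2$, we obtain
$$2^{-n}\,\Ex\Big|\sum_\jj z_\jj r_\jj\Big|\le C\,\gamma\big((\otimes^nR)z\big)\le CK^n\gamma(z;\ell_2^m).$$
Now \eqref{khintchine} gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
The space $\ell_p^m$ is 1-complemented in $\ell_p$ (in $c_0$ if $p=\infty$), and the finitely supported tensors are $\pi$-dense. So the three equivalences in the statement are the cases $p=\infty,2,1$ of
\begin{equation}\label{Tp}
\gamma(z;\ell_p^m)\asymp|z|_p,\quad\text{with constants independent of $m$ and $z$.}
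\end{equation}
If one of them holds, the corresponding completed tensor product is isomorphic to the space of all arrays, or of all symmetric arrays, in $c_0(\mathbb N^n)$, $\ell_2(\mathbb N^n)$ or $\ell_1(\mathbb N^n)$. The distinct tensors $Se_\ii$ are disjointly supported and form an unconditional basis of that space. Thus $\gamma$ does not destroy unconditionality.

Conversely, suppose that $E$ and $\widetilde\T_\gamma E$ have unconditional bases. By Lemma~\ref{monomials}, Proposition~\ref{alternative} applies to both $(E,\gamma)$ and $(F,\gamma')$. Recall from \eqref{polar} that $|z|_\infty\le\kappa\gamma(z;\ell_\infty^m)$ and $\gamma(z;\ell_1^m)\le\kappa|z|_1$.

If $\gamma$ satisfies (A), we have \eqref{Tp} for $p=\infty$. If $\gamma'$ satisfies (A), then $|z|_1\le C_1\gamma(z;\ell_1^m)$ by duality, and we have \eqref{Tp} for $p=1$. Otherwise both $\gamma$ and $\gamma'$ satisfy (B). The inequality for $\gamma'$ dualizes to $\gamma(z;\ell_2^m)\le C_1|z|_2$, and we have \eqref{Tp} for $p=2$.
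\end{proof}

We turn to the main application, \cite[Theorems 2.7 and 2.14]{CG}. Here it is quicker to use Proposition~\ref{alternative} than the test itself.

\begin{theorem}\label{injproj}
Every nontrivial full tensor norm or s-tensor norm that is injective or projective destroys unconditionality.
\end{theorem}

\begin{proof}
Suppose that $\gamma$ is injective on finite dimensional spaces and that some pair $(E,\gamma)$ satisfies \eqref{key}. We claim that $\gamma\sim\varepsilon$ on finite dimensional spaces, with uniform constants.

Each finite dimensional space $M$ admits an operator $J:M\to\ell_\infty^L$, for some $L$, with $\frac12\|a\|\le\|Ja\|\le\|a\|$. By injectivity,
\begin{equation}\label{embed}
\gamma(z;M)\le2^n\gamma\big((\otimes^nJ)z;\ell_\infty^L\big).
\end{equation}
In the full case the same is true for $n$ different spaces, with one embedding for each and a common $L$. If (A) holds, then \eqref{embed} gives $\gamma\le2^nC_1\varepsilon$, as claimed. So it is enough to rule out (B).

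Choose real unit vectors $s_1,\dots,s_L$ with $\max_l|\langle a,s_l\rangle|\ge\|a\|_2/\sqrt2$ for all $a\in\mathbb R^m$. Then $Ja=(\langle a,s_l\rangle)_l$ is an embedding of $\ell_2^m$ as above, over either field. The tensor $G=\sum_jJe_j\otimes Je_j\in\ell_\infty^L\otimes\ell_\infty^L$ is the Gram matrix of the $s_l$, and $\pi(G)\le3$ by Grothendieck's inequality.

For completeness we recall Grothendieck's argument \cite{Gro}. Let $g$ be a standard Gaussian vector in $\mathbb R^m$, let $\xi=(\operatorname{sign}\langle g,s_l\rangle)_l$, and put $H=\Ex(\xi\otimes\xi)$, so that $\pi(H)\le1$. If $\theta$ is the angle between $s_l$ and $s_{l'}$ and $\tau$ is a right angle, then $H_{ll'}=1-\theta/\tau$. Hence $G=\sin(\tau H)$ entrywise. Since $\pi$ is submultiplicative for the entrywise product, $\pi(G)\le\sinh\tau<3$.

Now consider
$$z=S\Big(\sum_{j=1}^me_j\otimes e_j\otimes e_1\otimes\dots\otimes e_1\Big)\in\T\ell_2^m.$$
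Its coefficients at $(j,j,1,\dots,1)$ are at least $1/n!$, so $|z|_2\ge\sqrt m/n!$. On the other hand, $(\otimes^nJ)z=S(G\otimes Je_1\otimes\dots\otimes Je_1)$, so \eqref{embed} and \eqref{polar} give $\gamma(z;\ell_2^m)\le3\cdot2^n\kappa$. Thus (B) fails, and the claim is proved.

Finally, let $\gamma$ be a norm that does not destroy unconditionality, so that \eqref{key} holds for some $E$. If $\gamma$ is injective, the claim gives $\gamma\sim\varepsilon$ on finite dimensional spaces. If $\gamma$ is projective, then $\gamma'$ is injective on finite dimensional spaces, as one sees by taking adjoints. The claim for $(F,\gamma')$ then gives $\gamma'\sim\varepsilon$, that is, $\gamma\sim\pi$ on those spaces. By finite generation, either equivalence extends to all Banach spaces.
\end{proof}

It remains to prove the second lemma. For a set of indices $A$, we write $x\one_A$ for the restriction of $x$ to $A$.

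\begin{proof}[Proof of Lemma~\ref{dichotomy}]
Suppose that (a) fails for $m=k$. Then, for every $j\ge1$:
\begin{itemize}
\item[$(*)$] among any $k^j$ vectors with disjoint finite supports and with sum in $B_E$, one has norm at most $2^{-j}$.
\end{itemize}
For $j=1$ this is the assumption. Given $k^{j+1}$ such vectors, split them into $k$ groups of $k^j$. The sum of some group has norm at most $1/2$, and we apply the induction hypothesis to the doubles of the vectors in that group.

Fix $m$ and let $N=2^{m+1}$. We choose Lozanovskii's weights in the usual way. Let $x$ maximize $\prod_i x_i$ over the nonnegative vectors of $B_{E_N}$, so that all $x_i>0$. If $y$ is another nonnegative vector of $B_{E_N}$, the derivative of $\sum_i\log(x_i+t(y_i-x_i))$ at $t=0$ cannot be positive. This says that $\sum_i y_i/x_i\le N$. Hence $x_i'=1/(Nx_i)$ defines an element of $B_{E_N'}$.

For $j\ge1$, call a set $A\subset\{1,\dots,N\}$ \emph{$j$-bad} if
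$$|A|\le N(4k)^{-j}\qquad\text{and}\qquad\|x\one_A\|>2^{-j}.$$
For each $j$, take a maximal family of pairwise disjoint $j$-bad sets. By $(*)$ it has fewer than $k^j$ members, so it covers at most $N4^{-j}$ indices. All the families together cover at most $N/3$ indices. Let $\Omega$ consist of $N/2=2^m$ of the remaining ones, and identify it with $\{-1,1\}^m$ in any way. By maximality, no subset of $\Omega$ is $j$-bad for any $j$.

Let $a$ be a real unit vector of $\ell_2^m$. Put $c=\sqrt{2\log(4k)}$ and
$$A_j=\{\omega\in\Omega:|\langle a,\omega\rangle|>cj\}\qquad(j\ge0).$$
For $j\ge1$, inequality \eqref{hoeffding} gives $|A_j|\le Ne^{-c^2j^2/2}\le N(4k)^{-j}$. Since $A_j$ is not $j$-bad, $\|x\one_{A_j}\|\le2^{-j}$, and this is also true for $j=0$. As $|\langle a,\omega\rangle|\le c\sum_{j\ge0}\one_{A_j}(\omega)$, we conclude that
$$\|Ra\|\le c\sum_{j\ge0}\|x\one_{A_j}\|\le2c.$$
Separating real and imaginary parts, we get (b) with $K=4c$.
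\end{proof}

\section{The Gordon-Lewis property and ideals of polynomials}

The proofs in \cite{CG} show that a norm which destroys unconditionality also destroys the Gordon-Lewis property. To recover this we only have to adapt Lemma~\ref{monomials}.

Recall that $X$ has the \emph{Gordon-Lewis property} if there is a constant $\Gamma$ such that every absolutely summing operator $U:X\to\ell_2$ factors as $U=WV$, with $V:X\to L_1(\mu)$, $W:L_1(\mu)\to\ell_2$ and $\|V\|\,\|W\|\le\Gamma\pi_1(U)$.

\begin{proposition}\label{gl}
Let $E$ have a 1-unconditional basis. If a space $X$ with the Gordon-Lewis property contains every $(\T E_N,\gamma)$ as a 1-complemented subspace, then \eqref{key} holds.
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{monomials}. Define $U:X\to\ell_2^{N^n}$ by $Uv=(w_\ii\langle v,Se_\ii'\rangle)_\ii$. By \eqref{khintchine}, $\|Uv\|\le3^{n/2}\Ex|\langle v,w^t\rangle|$, so $\pi_1(U)\le3^{n/2}\kappa\gamma'(w)$.

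Factor $U=WV$ as above and put $f_\ii=V(Se_\ii)$. On the $\sigma$-finite union of the supports of the $f_\ii$, the operator $W$ is integration against functions $(h_\ii)$ with $\sum_\ii|h_\ii|^2\le\|W\|^2$ almost everywhere. The $\ii$-th coordinate of $U(Se_\ii)$ is $w_\ii\langle Se_\ii,Se_\ii'\rangle=\int f_\ii h_\ii\,d\mu$. Therefore, by the Cauchy-Schwarz inequality and \eqref{khintchine},
\begin{align*}
\frac1{n!}\sum_\ii|z_\ii w_\ii|
&\le\|W\|\int\Big(\sum_\ii|z_\ii f_\ii|^2\Big)^{1/2}d\mu\\
&\le3^{n/2}\|W\|\,\Ex\|Vz^r\|_1
\le3^n\Gamma\kappa^2\,\gamma(z)\gamma'(w).\qedhere
\end{align*}
\end{proof}

Everything after Lemma~\ref{monomials} used only \eqref{key}. So if $\gamma$ fails the three equivalences of Theorem~\ref{test}, or is as in Theorem~\ref{injproj}, then $\widetilde\T_\gamma E$ fails the Gordon-Lewis property for every $E$ with unconditional basis.

\begin{remark}\rm
Let $\mathcal Q^n$ be a Banach ideal of $n$-homogeneous polynomials, and let $\beta$ be its associated s-tensor norm, given on finite dimensional spaces by $(\otimes^{n,s}M,\beta)=\mathcal Q^n(M')$. If $E$ has a 1-unconditional basis, then $(\otimes^{n,s}F_N,\beta)=\mathcal Q^n(E_N)$ is 1-complemented in $\mathcal Q^n(E)$. By Proposition~\ref{gl} and the proof of Theorem~\ref{test}, $\mathcal Q^n(E)$ can have the Gordon-Lewis property only if $\beta$ satisfies \eqref{Tp} for some $p\in\{1,2,\infty\}$. This is the criterion of \cite[Proposition 3.1]{CG}.
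\end{remark}

\end{document}
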